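\documentclass[11pt]{amsart}
\usepackage{amssymb,latexsym,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\s}{{\mathbb S}}

\begin{document}
\title[Exotic $G$-Hirzebruch surfaces]{Exotic $G$-Hirzebruch surfaces and pseudo-free cyclic actions on $\s^2\times\s^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that for every $n$ divisible by $4$, the standard smooth $\s^2\times\s^2$ carries infinitely many smooth $\Z_n$-actions which are topologically conjugate and pairwise not smoothly conjugate. The actions are homologically trivial and free away from four fixed points, and they are all topologically conjugate to one holomorphic action on the Hirzebruch surface $F_2$. Thus the agreement between the topological and smooth classifications of pseudo-free $G$-Hirzebruch surfaces does not extend to smooth actions. Unlike their holomorphic model, these actions admit no invariant smooth $(-2)$-sphere, no invariant symplectic form, no invariant metric of positive scalar curvature, and no commuting circle action. Blowing up gives infinite exotic families of cyclic actions on $\C\P^2\#N\overline{\C\P^2}$ for every $N\geq 2$. The actions come from equivariant knot surgery along an achiral torus fibration of $F_2$. The surgery changes the Seiberg-Witten invariants of the resolved quotient, and the main step is to prove that it leaves the underlying smooth manifold unchanged.
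\end{abstract}

\section{Introduction}

Two smooth actions of a finite group $G$ on a manifold form an exotic pair if they are conjugate by a homeomorphism and by no diffeomorphism. As with exotic smooth structures, a basic problem in dimension four is to find such pairs on manifolds with as little topology as possible. There is one more difficulty in the equivariant problem. A construction which changes the smooth type of the quotient usually changes that of the manifold as well, and then it gives no information about the symmetries of the original manifold.

Several kinds of examples are known. The first non-linear orientation-preserving actions on $\s^4$ were detected by the knotting of their fixed surfaces \cite{Gif}, and are already non-linear topologically. Smooth knotting of the branch locus leads to the exotic actions of Fintushel-Stern-Sunukjian \cite{FSS}, for instance on the $K3$ surface, and to those of Kim-Ruberman \cite{KR}. Exotic free actions arise from non-orientable quotients \cite{CS,FS0}, or from orientable quotients whose covers dissolve into large connected sums \cite{Ue}. More recently, real Seiberg-Witten theory has produced exotic involutions, see Miyazawa \cite{Mi} and Baraglia \cite{Ba}. By work of Hughes-Kim-Miller \cite{HKM}, these include involutions of the standard $\C\P^2$, which act by $-1$ on the second homology and fix a surface.

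This paper concerns {\it pseudo-free} actions, i.e., those which are free outside a finite set. Here there is no fixed surface to knot, and on small manifolds the known results point towards rigidity. Wilczy\'{n}ski proved that a pseudo-free, locally linear cyclic action on $\C\P^2$ is topologically conjugate to a linear one \cite{Wil}. Next in size are the {\it $G$-Hirzebruch surfaces}, which are Hirzebruch surfaces with a homologically trivial, holomorphic action of $G=\Z_n$. In the pseudo-free case Wilczy\'{n}ski showed that their topological and smooth classifications coincide (see the account in \cite{C1}, \S 1). Chen \cite{C1} completed the smooth classification by means of equivariant Gromov-Taubes invariants, and proposed equivariant gauge theory as a way to distinguish non-free actions which knotting cannot distinguish. The pairs separated in \cite{C1} have the same fixed-point data, but they are not shown to be equivariantly homeomorphic. This leaves the question of whether a $G$-Hirzebruch surface has any exotic copy. We show that it can have infinitely many.

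Following \cite{C1}, we write $F_r(a,b)$ for the $G$-Hirzebruch surface $F_r$ whose rotation numbers at the four fixed points are $(a,\pm b)$ and $(-a,\pm(b+ra))$. The second entry is the weight along the fiber, and the plus signs occur on the section of self-intersection $-r$.

\begin{theorem}\label{t:main}
Let $G=\Z_n$ where $n$ is divisible by $4$. There is an infinite family of smooth $G$-actions on the standard $\s^2\times\s^2$ with the following properties.
\begin{itemize}
\item[(1)] Each action is conjugate to $F_2(1,\frac{n}{2}-1)$ by an orientation-preserving homeomorphism. In particular, it is homologically trivial and is free away from four fixed points.
\item[(2)] No two of the actions are conjugate by a diffeomorphism, even if one allows a reversal of orientation and an automorphism of $G$.
\end{itemize}
\end{theorem}

To our knowledge, no exotic pair of orientation-preserving pseudo-free actions was previously known on a closed, simply connected four-manifold with $b_2\leq 2$. The model action is one of those whose classification is at issue in \cite{C1}. A canonical diffeomorphism of type $c_6$ (\cite{C1}, \S 5) identifies it with $F_n(1,\frac n2-1)$, which has the same fixed-point data as the product action $F_0(1,\frac n2-1)$.

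The model is contained in a torus action, and it preserves a holomorphic $(-2)$-sphere, a K\"{a}hler form and a metric of positive scalar curvature. The exotic actions lose all four properties.

\begin{theorem}\label{t:geom}
The family in Theorem \ref{t:main} can be chosen so that none of its members
\begin{itemize}
\item[(1)] leaves invariant a smoothly embedded sphere of self-intersection $-2$,
\item[(2)] preserves a symplectic form,
\item[(3)] preserves a Riemannian metric of positive scalar curvature, or
\item[(4)] commutes with a nontrivial smooth circle action.
\end{itemize}
\end{theorem}

For symplectic $\Z_n$-actions on $\C\P^2\#\overline{\C\P^2}$ with $n=2$ or $n$ odd, Theorem 1.1 of \cite{C1} turns an invariant locally linear $(-1)$-sphere into a smooth one. Theorems \ref{t:main} and \ref{t:geom} show that invariant negative spheres of general smooth actions behave differently.

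\vspace{1.5mm}

{\it There are smooth pseudo-free cyclic actions on $\s^2\times\s^2$ which have an invariant locally linear $(-2)$-sphere and no invariant smooth one. They extend to locally linear actions of the two-torus, and to no smooth action of the circle.}

\vspace{1.5mm}

Equivariant blowups give exotic actions on every rational surface other than $\C\P^2$ and $\C\P^2\#\overline{\C\P^2}$. These actions are no longer pseudo-free.

\begin{theorem}\label{t:blowup}
Let $n$ be divisible by $4$ and let $N\geq 2$. The standard $\C\P^2\#N\overline{\C\P^2}$ carries infinitely many homologically trivial smooth $\Z_n$-actions which are topologically conjugate to a single holomorphic action and are pairwise not smoothly conjugate.
\end{theorem}

Our construction needs the divisibility of $n$ by $4$, and it leaves the following open.

\begin{question}
Does $\s^2\times\s^2$ admit exotic pseudo-free actions of prime order? Do $\C\P^2\#\overline{\C\P^2}$ and $\C\P^2$ admit any exotic pseudo-free cyclic actions?
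\end{question}

We now describe the proofs. Put $X=F_2(1,\frac n2-1)$. The starting point is an explicit $G$-invariant fibration of $X$ by tori. It has two singular fibers, each a pair of spheres meeting once positively and once negatively. Such pairs are the twins of Montesinos \cite{Mo}, and torus fibrations with twin fibers were studied by Matsumoto \cite{Ma} and Iwase \cite{Iw}. In our fibration a generator of $G$ interchanges the two spheres of each twin. A regular fiber descends to a torus $T$ in $X/G$, and the new actions are obtained by Fintushel-Stern knot surgery \cite{FS2} along $T$, using connected sums of trefoils.

To distinguish the actions we pass to the minimal resolution $Y$ of $X/G$, in the spirit of Chen \cite{C2}. The torus $T$ meets a holomorphic $(-1)$-curve of $Y$ once, with negative sign. As a result there is a family of Seiberg-Witten walls through the class of $T$, and the knot surgery formula detects the Alexander polynomial.

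The main issue is to identify the manifold on which the new action takes place. Akbulut \cite{Ak} and Tange \cite{Tan} found knot surgeries on $\s^2\times\s^2$ which do not change it. In their setting the meridian of the knot is glued to a vanishing cycle. In ours it is glued to a curve which is essential in the complement of the fiber, and it bounds no disc there. We use the circle action on the trefoil exterior to replace the meridian by a different curve (compare Litherland's treatment of rolled torus knots in \cite{Lit}). A computation of fundamental groups shows that the new curve bounds an immersed disc which meets one of the twin spheres exactly once. Norman's trick \cite{N} makes the disc embedded, and the disc then removes one trefoil. This argument is not equivariant, since the sphere is not $G$-invariant.

Section 2 contains three lemmas on knot surgery. The fibration and the new $G$-manifolds are constructed in Section 3. We prove in Section 4 that these manifolds are diffeomorphic to $\s^2\times\s^2$, and in Section 5 that they are equivariantly homeomorphic to $X$. Section 6 distinguishes the actions smoothly and contains the proofs of the three theorems. Homology and cohomology classes of a closed oriented four-manifold are identified by Poincar\'{e} duality.

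\section{Preliminary lemmas}

For a knot $K\subset\s^3$ with exterior $E_K$, we set $Q_K=\s^1\times E_K$. The group $H_1(\partial Q_K)$ has a basis $s,m,l$, given by the circle factor, the meridian and the Seifert longitude. These bases identify the boundaries $\partial Q_K$ for all knots. {\it Knot surgery} along a torus $T$ with tubular neighborhood $T\times D^2$ replaces the neighborhood by $Q_K$, in such a way that $l$ is glued to $\{pt\}\times\partial D^2$. For the unknot $U$ we have $Q_U=T^2\times D^2$ with $l=\partial D^2$, so the surgery returns the original manifold, however $s$ and $m$ are glued.

The exterior of $K_1\#\cdots\#K_j$ is obtained by attaching the $E_{K_i}$ to the product of a meridian circle and a disc with $j$ holes, with the longitudes going to the boundaries of the holes. Hence surgery with a connected sum is the same as surgery with its summands along parallel copies of $T$, with the same gluing of $s$ and $m$.

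A primitive class $c\in H_1(T^3)$ is represented by a linear circle, which has a translation-invariant normal framing. Suppose $T^3$ bounds an oriented four-manifold $O$ in which this circle bounds an immersed disc. The {\it framing} of the disc is its normal Euler number relative to the given framing on the boundary. A spin structure on $T^3$ differs from the translation-invariant one by a homomorphism
$$
\rho:H_1(T^3)\rightarrow\Z_2,
$$
and $\rho(c)=1$ exactly when the induced spin structure on the framed circle $c$ is the bounding one. So if the spin structure extends over $O$, an immersed disc bounded by $c$ has even framing if and only if $\rho(c)=1$.

A spin structure on $\partial Q_K$ extends over $Q_K$ if and only if $\rho(l)=1$. Indeed, the Seifert surface shows that the condition is necessary, and the action of $H^1(Q_K;\Z_2)$ changes $\rho(s)$ and $\rho(m)$ arbitrarily.

The first two lemmas are forms of familiar arguments. We give the proofs because the framings matter.

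\begin{lemma}\label{l:compress}
Let $O$ be a compact oriented four-manifold and let $\psi:\partial Q_K\rightarrow\partial O$ be a diffeomorphism. If $\psi(m)$ bounds an embedded disc of framing $0$ in $O$, then $O\cup_\psi Q_K$ is diffeomorphic to $O\cup_\psi Q_U$.
\end{lemma}

\begin{proof}
A neighborhood of the disc is a $0$-framed $2$-handle $H$ attached to $Q_K$ along $m$. It suffices to find a diffeomorphism $Q_K\cup H\rightarrow Q_U\cup H$ which respects the identification of the boundaries.

Write $\s^1\times\s^3=Q_K\cup(\s^1\times K\times D^2)$, using the Seifert framing of $K$. If $B$ is a small disc in the torus $\s^1\times K$, then $B\times D^2$ is a $0$-framed $2$-handle attached to $Q_K$ along $m$. Thus $Q_K\cup H$ is the exterior of an embedding
$$
e_K:T_0\times D^2\rightarrow\s^1\times\s^3,
$$
where $T_0$ is a torus with an open disc removed. The identification of the boundaries is $e_U\circ e_K^{-1}$, so it is enough to show that $e_K$ and $e_U$ are isotopic.

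The manifold $T_0\times D^2$ consists of a $0$-handle and two $1$-handles. We may assume that the embeddings agree on the $0$-handle. They induce the same map to $\pi_1(\s^1\times\s^3)=\Z$, so the cores of the $1$-handles are homotopic relative to their ends, and hence isotopic. Each core has two normal framings up to homotopy, which are distinguished by pulling back a spin structure from $\s^1\times\s^3$. The pull-back under $e_K$ does not depend on $K$, because we used the Seifert framing. Hence the framings agree and the embeddings are isotopic.
\end{proof}

\begin{lemma}\label{l:norman}
Let $O$ be a compact spin four-manifold with boundary $T^3$, and let $\Sigma$ be an embedded sphere in its interior with trivial normal bundle. Let $c\in H_1(T^3)$ be a primitive class with $\rho(c)=1$. If $c$ is freely homotopic in $O\setminus\Sigma$ to a meridian of $\Sigma$, with either orientation, then $c$ bounds an embedded disc of framing $0$ in $O$.
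\end{lemma}

\begin{proof}
The homotopy and a normal disc of $\Sigma$ form a disc $\Delta$ bounded by $c$ which meets $\Sigma$ transversely in one point. We perturb it to a generic immersion. Its framing is even. A local kink changes the normal Euler number by $\pm2$, with either sign available, so we may assume that the framing is $0$.

We remove the double points as in \cite{N}. Join a double point to $\Delta\cap\Sigma$ by an arc in $\Delta$ which starts in one of the two sheets and avoids the other double points. Then tube the second sheet along this arc into a parallel copy of $\Sigma$. The result is an immersed disc with one double point fewer. It still meets $\Sigma$ once, and its framing is unchanged because $\Sigma$ has normal Euler number $0$. Repeating this step gives the required disc.
\end{proof}

From now on $Q$ denotes $Q_K$ for the right-handed trefoil $K$.

\begin{lemma}\label{l:trefoil}
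(1) The class $l$ is trivial in the quotient of $\pi_1(Q)$ by the relation $sm^2=1$.

(2) For each $b\in\{3,4\}$ there is a diffeomorphism $\Phi_b$ of $Q$ whose action on $H_1(\partial Q)$ satisfies
$$
\Phi_b(l)=l,\qquad \Phi_b(m)=l+7m+bs.
$$
\end{lemma}

\begin{proof}
(1) The trefoil group is $\langle m,m'\mid mm'm=m'mm'\rangle$, and $l=(mm'm)^2m^{-6}$. In the quotient $m^2=s^{-1}$ is central. Since $m'$ is conjugate to $m$, we get $(m')^2=m^2$. Therefore $(mm'm)^2=mm'm^2m'm=m^6$, and $l=1$.

(2) Take $E_K=\{(z,w)\in\s^3 : |z^2-w^3|\geq\epsilon\}$. The circle acts on it by $\lambda\cdot(z,w)=(\lambda^3z,\lambda^2w)$, and an orbit on the boundary has class $h=6m+l$. Together with the rotation of the circle factor, this defines an action of $T^2$ on $Q$ with orbit classes $s,h$. Write $T^2$ additively and define
$$
\pi:Q\rightarrow T^2,\qquad \pi(\theta,z,w)=(\theta,\arg(z^2-w^3)).
$$
Then $\pi(t\cdot x)=It+\pi(x)$, where $I=\mathrm{diag}(1,6)$. On homology, $\pi$ sends $s,m$ to the standard basis and $l$ to $0$.

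Let $(a,p)=(13,5)$ if $b=3$, and $(a,p)=(7,2)$ if $b=4$. Set
$$
A=\begin{pmatrix}a-1&b\\ p&1\end{pmatrix},\qquad
M=1+IA=\begin{pmatrix}a&b\\ 6p&7\end{pmatrix},
$$
so that $\det M=1$. The map $\Phi_b(x)=(A\pi(x))\cdot x$ satisfies $\pi\circ\Phi_b=M\pi$, and it has the smooth inverse $x\mapsto(-AM^{-1}\pi(x))\cdot x$. On $H_1(\partial Q)$ it fixes $l$ and sends $m$ to $m+bs+h$.
\end{proof}

\section{Invariant torus fibrations of $G$-Hirzebruch surfaces}

For the rest of the paper $n=2k$ with $k$ even, $\zeta=\exp(2\pi i/n)$, and $g$ is a generator of $G=\Z_n$. We present the Hirzebruch surface $F_2$ as $X=(\s^3\times\C\P^1)/\s^1$, where
$$
\lambda\cdot(x_0,x_1;[y_0:y_1])=(\lambda x_0,\lambda x_1;[y_0:\lambda^2y_1]).
$$
It is diffeomorphic to $\s^2\times\s^2$. The ruling is given by $[x_0:x_1]$, and we denote its fiber class by $F$. The section $E_0=\{y_0=0\}$ has self-intersection $-2$, and the canonical class is $K_X=-2E_0-4F$. The group $G$ acts holomorphically by
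$$
g\cdot(x_0,x_1;[y_0:y_1])=(\zeta x_0,x_1;[y_0:-\zeta y_1]).
$$
The fixed points are the four points where $x_0x_1=y_0y_1=0$. The rotation numbers are $(1,k-1)$ and $(-1,k+1)$ on $E_0$, and $(1,k+1)$ and $(-1,k-1)$ at the other two points. Thus $X=F_2(1,k-1)$. Since $k$ is even, $k\pm1$ are prime to $n$, and the action is free away from the fixed points.

The expressions
\begin{align*}
u_1&=x_0y_0+\bar x_1y_1, & u_3&=x_1y_0+i\bar x_0y_1,\\
u_2&=x_0y_0-\bar x_1y_1, & u_4&=x_1y_0-i\bar x_0y_1
\end{align*}
are linear in $(y_0,y_1)$ and have weight one in $\lambda$. They are therefore smooth sections of a single complex line bundle $L$ over $X$. Each $u_i$ vanishes transversely along a smooth section of the ruling, which we denote by $\Sigma_i$. We have
$$
\begin{pmatrix}u_1u_2\\ u_3u_4\end{pmatrix}=
\begin{pmatrix}x_0^2&-\bar x_1^2\\ x_1^2&\bar x_0^2\end{pmatrix}
\begin{pmatrix}y_0^2\\ y_1^2\end{pmatrix},
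$$
and the matrix has determinant $|x_0|^4+|x_1|^4>0$. Hence $\Sigma_1\cup\Sigma_2$ is disjoint from $\Sigma_3\cup\Sigma_4$, and
$$
f=\frac{u_1u_2}{u_3u_4}:X\rightarrow\C\cup\{\infty\}
$$
is a smooth map. The normal bundle $L|_{\Sigma_1}$ of the sphere $\Sigma_1$ is trivialized by $u_3$. The generator $g$ takes $(u_1,u_2,u_3,u_4)$ to $(\zeta u_2,\zeta u_1,u_4,u_3)$, so that
\begin{equation}\label{e:rotate}
f\circ g=\zeta^2f.
\end{equation}

Put $W=f^{-1}(\C^\ast)=X\setminus\bigcup\Sigma_i$. Let $e_i\in H_1(W)$ be the meridian of $\Sigma_i$, oriented so that $u_i$ winds positively along it.

\begin{lemma}\label{l:fibration}
(1) The map $f:W\rightarrow\C^\ast$ is a trivial torus bundle, and
$$
H_1(W)=\langle e_1,e_2,e_3,e_4\mid e_1+e_2+e_3+e_4=0\rangle.
$$

(2) The first homology of a fiber has the basis $v=e_1-e_2$, $\mu=e_2+e_3$. Moreover,
$$
e_3-e_4=v+2\mu,\qquad g_\ast v=-v,\qquad g_\ast\mu=-\mu.
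$$
\end{lemma}

\begin{proof}
On each fiber of the ruling, $f$ is a M\"{o}bius function of $(y_1/y_0)^2$. So $f$ is a submersion where $y_0y_1\neq0$. On the two remaining sections we have
\begin{equation}\label{e:sections}
f=x_0^2/x_1^2\ \mbox{ if } y_1=0,\qquad f=-\bar x_1^2/\bar x_0^2\ \mbox{ if } y_0=0,
\end{equation}
and these functions have no critical values in $\C^\ast$. Hence $f$ is a proper submersion on $W$. Under the ruling, a fiber of $f|_W$ is a two-sheeted cover of $\C\P^1$, except over the four points given by (\ref{e:sections}), each of which has one preimage. The fiber is thus a connected oriented surface of Euler characteristic zero.

The arguments of the $u_i$ define a map from $W$ to the quotient of $T^4$ by its diagonal circle. It sends the $e_i$ to the standard generators of $\Z^4/(1,1,1,1)\cong\Z^3$. A torus bundle over $\C^\ast$ with $b_1\geq3$ has trivial monodromy. So the bundle is trivial, and the surjection $H_1(W)\rightarrow\Z^3$ is an isomorphism. This proves (1).

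The homology of a fiber is the kernel of $f_\ast$, which takes the values $1,1,-1,-1$ on the $e_i$. The element $g$ interchanges $e_1$ with $e_2$, and $e_3$ with $e_4$. Part (2) follows from these facts and the relation in (1).
\end{proof}

Near the fixed point $x_0=y_1=0$, the functions $z_1=u_1/u_3$ and $z_2=u_2/u_4$ agree to first order with $x_0\pm y_1$, if we normalize $x_1>0$ and $y_0=1$. They are therefore local coordinates, in which
\begin{equation}\label{e:node}
f=z_1z_2,\qquad g\cdot(z_1,z_2)=(\zeta z_2,\zeta z_1).
\end{equation}
In the same way, $1/z_1$ and $1/z_2$ are coordinates near the fixed point $x_1=y_1=0$.

\begin{lemma}\label{l:spin}
Let $D\subset\C^\ast$ be a closed disc, and let $d$ be the class of $\{pt\}\times\partial D$ in the boundary of $f^{-1}(D)=T^2\times D$. On this boundary the spin structure of $X$ satisfies
$$
\rho(v)=\rho(\mu)=0,\qquad\rho(d)=1.
$$
\end{lemma}

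\begin{proof}
Consider first the three-torus $\{|f|=\delta^2\}$ for small $\delta>0$. By (\ref{e:node}) it contains the torus $|z_1|=|z_2|=\delta$, whose homology is spanned by $e_1,e_2$. This torus is incompressible, so it is isotopic to a linear one. The discs on which $z_2$, respectively $z_1$, is constant have boundaries $e_1$, respectively $e_2$, and they have framing $0$. Hence $\rho(e_1)=\rho(e_2)=1$. The same argument on the parallel three-torus $\{|f|=\delta^{-2}\}$ gives $\rho(e_3)=\rho(e_4)=1$.

It follows that $\rho(v)=\rho(\mu)=0$. In other words, a fiber with the normal framing given by $f$ inherits the translation-invariant spin structure. This holds for every fiber over $\C^\ast$, which proves the first assertion. The second holds because $d$ bounds the $0$-framed disc $\{pt\}\times D$.
\end{proof}

We can now define the new $G$-manifolds. Fix the fiber $\tilde T=f^{-1}(\delta^2)$. By (\ref{e:rotate}), its orbit consists of $k$ fibers, and its stabilizer is the group $\langle g^k\rangle$ of order two. This group acts freely on $\tilde T$ and preserves its orientation. Hence $\tilde T$ doubly covers a torus $T$ in the nonsingular part of $X/G$, and the nearby fibers give a tubular neighborhood $T\times D$.

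The circle $\theta\mapsto(z_1,z_2)=(\delta e^{i\theta},\delta e^{-i\theta})$ lies in $\tilde T$ and represents $v$. By (\ref{e:node}), $g^k$ rotates it by half a turn, so it doubly covers a circle $\gamma\subset T$. Consequently $\gamma$ and the image of $\mu$, which we also call $\mu$, form a basis of $H_1(T)$. The monodromy of the $G$-covering takes $\gamma$ to $g^k$ and $\mu$ to the identity.

For $j\geq1$, let $K_j$ be the connected sum of $j$ right-handed trefoils. We perform knot surgery on $X/G$ along $T$ with the knot $K_j$ and the gluing
$$
s\mapsto\gamma,\qquad m\mapsto\mu,\qquad l\mapsto\{pt\}\times\partial D.
$$
The $G$-covering extends over $Q_{K_j}$ by the homomorphism which takes $s$ to $g^k$ and is trivial on the knot group. We denote the resulting closed $G$-manifold by $X_j$. The action on it is smooth, and it agrees with the action on $X$ outside a neighborhood of the orbit of $\tilde T$.

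The preimage of $Q_{K_j}$ in $X_j$ has $k$ components. Each is the double cover of $Q_{K_j}$ along the circle factor, and so is again a copy of $Q_{K_j}$. We split the connected sums into their summands and use Lemma \ref{l:fibration}(2) to read off the gluings. This gives the following description of $X_j$ as a smooth manifold, with $r=kj$.

\vspace{1.5mm}

$(\ast)$ {\it There are disjoint closed discs $D_1,\dots,D_r\subset\C^\ast$ and signs $\epsilon_i=\pm1$. The manifold is obtained from $X$ by replacing each $f^{-1}(D_i)$ with a copy $Q_i$ of $Q$, by the gluing}
$$
\psi_i:\quad s\mapsto\epsilon_iv,\qquad m\mapsto\epsilon_i\mu,\qquad l\mapsto d_i=\{pt\}\times\partial D_i.
$$

\section{Diffeomorphism type of the underlying manifolds}

In this section we forget the group action.

\begin{proposition}\label{p:standard}
Every manifold of the form $(\ast)$ is diffeomorphic to $\s^2\times\s^2$. In particular, so is each $X_j$.
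\end{proposition}

\begin{proof}
We use induction on $r$, the case $r=0$ being $X$ itself. Write the manifold as $O\cup_{\psi_1}Q_1$, so that $O$ contains $Q_2,\dots,Q_r$ and the four spheres $\Sigma_i$. By Lemma \ref{l:spin} we have $\rho(d_i)=1$, so the spin structure inherited from $X$ extends over $Q_2,\dots,Q_r$. Thus $O$ is spin, and on its boundary
\begin{equation}\label{e:rho}
\rho(v)=\rho(\mu)=0,\qquad\rho(d_1)=1.
\end{equation}

We first determine the map $\pi_1(\partial O)\rightarrow\pi_1(O\setminus\Sigma_1)$. Let $B$ be the complement in $\C^\ast$ of the interiors of the $D_i$. The group $\pi_1(B)$ is generated by positively oriented loops $\alpha_0,\alpha_\infty,d_1,\dots,d_r$ around $0$, $\infty$ and the discs, with the relation
$$
\alpha_0d_1\cdots d_r\alpha_\infty=1.
$$
Choose the trivialization $W=T^2\times\C^\ast$ so that $\{pt\}\times\alpha_0$ represents $e_2$. Then $O\setminus\Sigma_1$ contains $T^2\times B$, in whose fundamental group $v$ and $\mu$ are central. In $H_1(W)$ we have $\alpha_\infty=-e_2$. So by Lemma \ref{l:fibration}, the meridians of $\Sigma_1,\Sigma_2,\Sigma_3,\Sigma_4$ are represented in $\pi_1(T^2\times B)$ by
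$$
v\alpha_0,\qquad\alpha_0,\qquad\mu\alpha_\infty,\qquad v^{-1}\mu^{-1}\alpha_\infty
$$
respectively. The last three are trivial in $O\setminus\Sigma_1$. In $\pi_1(O\setminus\Sigma_1)$ we therefore have
$$
\alpha_0=1,\qquad\alpha_\infty=\mu^{-1},\qquad v\mu^2=1.
$$
For $i\geq2$, the element $sm^2$ of $\pi_1(Q_i)$ is glued to $(v\mu^2)^{\epsilon_i}=1$. Lemma \ref{l:trefoil}(1) then gives $d_i=1$. From the relation in $\pi_1(B)$ we conclude that
\begin{equation}\label{e:pi1}
d_1=\mu,\qquad v=\mu^{-2}\qquad\mbox{in }\pi_1(O\setminus\Sigma_1),
\end{equation}
and that $\mu^{-2}$ is a meridian of $\Sigma_1$.

Next we change the gluing of $Q_1$ by a diffeomorphism of $Q_1$. Let $b=3$ if $\epsilon_1=1$, and $b=4$ if $\epsilon_1=-1$. In both cases $\epsilon_1(7-2b)=1$. Put $\psi=\psi_1\circ\Phi_b$, with $\Phi_b$ as in Lemma \ref{l:trefoil}(2). Then $O\cup_{\psi_1}Q$ is diffeomorphic to $O\cup_\psi Q$, and
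$$
\psi(l)=d_1,\qquad\psi(m)=d_1+\epsilon_1(7\mu+bv).
$$
By (\ref{e:pi1}), the curve $\psi(m)$ represents
$$
\mu^{1+\epsilon_1(7-2b)}=\mu^2
$$
in $\pi_1(O\setminus\Sigma_1)$, which is a meridian of $\Sigma_1$ with its orientation reversed. By (\ref{e:rho}) we have $\rho(\psi(m))=1$. The sphere $\Sigma_1$ has trivial normal bundle, so Lemma \ref{l:norman} provides an embedded disc of framing $0$ in $O$ bounded by $\psi(m)$.

Lemma \ref{l:compress} now shows that $O\cup_\psi Q$ is diffeomorphic to $O\cup_\psi Q_U$. Since $\psi(l)=d_1$, the latter manifold is $O\cup f^{-1}(D_1)$. It has the form $(\ast)$ with $r-1$ discs, and the induction is complete.
\end{proof}

\section{Topological type of the actions}

Choose small, disjoint, $G$-invariant balls around the four fixed points of $X$, away from the region of the surgery. We regard them also as subsets of $X_j$.

\begin{proposition}\label{p:top}
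If $j$ is even, there is an orientation-preserving equivariant homeomorphism $X_j\rightarrow X$ which is the identity on the four balls.
\end{proposition}

\begin{proof}
Let $V$ and $V_j$ be the quotients by $G$ of the complements of the open balls in $X$ and $X_j$. These complements are simply connected, in the second case by Proposition \ref{p:standard}. So $V$ and $V_j$ are compact four-manifolds with fundamental group $G$ and the same boundary. We view $V_j$ as the result of $j$ trefoil surgeries on $V$ along parallel copies of $T$.

For the trefoil $K$, let $\kappa:E_K\rightarrow E_U=\s^1\times D^2$ be the usual degree-one map. It is the identity on the boundary and an isomorphism on integral homology. Using $\mathrm{id}\times\kappa$ on each of the $j$ copies of $Q$ and the identity elsewhere, we obtain a map $\varphi:V_j\rightarrow V$ which is compatible with the $G$-coverings. Over each copy of $Q$ the covering only unwraps the circle factor. By the Mayer-Vietoris sequence, the lift of $\varphi$ to the universal covers is a homology isomorphism. Hence $\varphi$ is a homotopy equivalence. By excision, its Whitehead torsion is a sum of contributions from the copies of $Q$, each induced from an acyclic complex over the group ring of $\langle g^k\rangle$. Since $\mathrm{Wh}(\Z_2)=0$, the equivalence $\varphi$ is simple.

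A stable framing of $E_U$, restricted to the boundary, extends over $E_K$. This is because the underlying spin structure extends and $\pi_2(SO)=0$. Thus $\kappa$ is a normal map relative to the boundary, with a normal invariant
$$
\eta\in[E_U/\partial E_U,\mathrm{G}/\mathrm{TOP}]=H^2(E_U,\partial E_U;\Z_2)=\Z_2.
$$
We use the same bundle data on all $j$ copies of $Q$, and the identity elsewhere, to make $\varphi$ a normal map. Its normal invariant is the pull-back of $j\eta$ under the collapse and projection
$$
V/\partial V\rightarrow(T\times D)/\partial(T\times D)\rightarrow E_U/\partial E_U.
$$
This vanishes for even $j$. So $\varphi$ is topologically normally cobordant to the identity of $V$, relative to the boundary.

The obstruction to making this five-dimensional normal cobordism an $s$-cobordism lies in $L^s_5(\Z[G])$, with trivial orientation character. This group is zero for every finite cyclic group, by the computations of Bak and Wall (see \cite{HT}). The topological $s$-cobordism theorem holds for finite fundamental groups (\cite{FQ}, Theorem 7.1A; see also \S 11.3 there for the surgery sequence). Therefore $\varphi$ is homotopic, relative to the boundary, to a homeomorphism. Lifting the homotopy gives an equivariant homeomorphism of the $G$-covers which is the identity on the boundary. We extend it by the identity over the balls.
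\end{proof}

\section{Topological equivalence versus smooth equivalence}

Let $Z$ be an oriented smooth four-orbifold with isolated cyclic singularities. Each singular point has an oriented chart $\C^2/\Z_p$ with a diagonal action. Replacing these charts by their minimal resolutions gives an oriented smooth four-manifold, the {\it resolution} of $Z$.

Its diffeomorphism type depends only on the oriented orbifold $Z$ (cf. \cite{C2}, Remark 1.6). Indeed, after an isotopy, two charts differ by an element of $SO(4)$ which conjugates one diagonal group to the other. The maximal tori of the centralizer of such a group are conjugate within its identity component. After a further isotopy, the element therefore normalizes the diagonal torus. This normalizer is generated by the torus, the interchange of the coordinates and complex conjugation, and all of these lift to the minimal resolutions.

We write $Y$ and $Y_j$ for the resolutions of $X/G$ and $X_j/G$. We write $Y_j'$ for the resolution of $X_j/G$ with the opposite orientation. The complex surface $Y$ is toric, hence rational. It contains the torus $T$, and $Y_j$ is the knot surgery of $Y$ along $T$ with the knot $K_j$.

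\begin{lemma}\label{l:wall}
The complement $Y\setminus T$ is simply connected, and there is a characteristic class $c_0\in H^2(Y)$ with
$$
c_0^2=9-b_2^-(Y),\qquad c_0\cdot T=0.
$$
The same holds for the image in $Y$ of any fiber of $f$ over $\C^\ast$.
\end{lemma}

\begin{proof}
Let $E\subset Y$ be the proper transform of $E_0/G$, which is a smooth rational curve. We recall the effect of the resolution on a coordinate axis. If the rotation numbers are normalized to $(1,q)$ with $0<q<n$, where the first entry is the weight along the axis, then the proper transform lowers the rational self-intersection by $q/n$. At both fixed points on $E_0$ we have $q=k-1$. Hence
$$
E^2=-\frac2n-\frac{2(k-1)}n=-1,\qquad K_Y\cdot E=-1.
$$

By (\ref{e:sections}), the restriction of $f$ to $E_0$ is anti-holomorphic of degree two. So $\tilde T$ meets $E_0$ transversely in two negative points, which are interchanged by $g^k$. Thus $T$ meets $E$ transversely in one point, and $E\cdot T=-1$. The meridian of $T$ bounds a disc in $E\setminus T$. As $Y$ is simply connected, so is $Y\setminus T$.

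On a fiber of the ruling $f$ is holomorphic of degree two, so $F\cdot\tilde T=2$. Since $T$ avoids the singular points,
$$
K_Y\cdot T=\tfrac12K_X\cdot\tilde T=\tfrac12(-2E_0-4F)\cdot\tilde T=-2.
$$
The class $c_0=K_Y-2E$ is characteristic. It satisfies $c_0\cdot T=0$ and $c_0^2=K_Y^2=9-b_2^-(Y)$. The argument did not depend on the choice of the fiber.
\end{proof}

We recall some facts on the Seiberg-Witten invariants of a closed, simply connected, oriented four-manifold $M$ with $b_2^+=1$. We only consider characteristic classes $c$ with $c^2=9-b_2^-(M)$, for which the moduli space has dimension zero. Each has two invariants $SW^\pm_M(c)$, one for each chamber.

\begin{itemize}
\item[(a)] The difference $SW^+_M(c)-SW^-_M(c)$ is $\pm1$, with a sign independent of $c$. For a metric with self-dual harmonic form $\omega$, the equations with a small perturbation compute one of the two invariants, as determined by the sign of $c\cdot[\omega]$. For a fixed metric this count is nonzero for only finitely many $c$, and it is zero if the scalar curvature is positive \cite{KM,LL}.
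\item[(b)] If $T\subset M$ is a homologically essential embedded torus with $T^2=0$, and both $SW^+_M(c)$ and $SW^-_M(c)$ are nonzero, then $c\cdot T=0$. This is the adjunction inequality \cite{KM,LL}.
\item[(c)] Let $T\subset M$ be an embedded torus with $T^2=0$ and simply connected complement, and let $M_K$ be a knot surgery along $T$. Then $M_K$ is simply connected, and its cohomology is naturally identified with that of $M$. If $c\cdot T=0$, then for either labeling of the chambers
$$
\sum_{i\in\Z}SW^+_{M_K}(c+2iT)\,t^i=\pm\Delta_K(t)\sum_{i\in\Z}SW^+_M(c+2iT)\,t^i,
$$
where $\Delta_K$ is the symmetrized Alexander polynomial.
\end{itemize}
Statement (c) is the knot surgery formula of Fintushel-Stern (\cite{FS2}, \S 5). It was first stated for a torus in a cusp neighborhood. That assumption is removed by Taubes' product formula along essential three-tori (\cite{Tau}, Theorem 1.1), which includes the case $b_2^+=1$, together with the Meng-Taubes computation of the relative invariant of $Q_K$ \cite{MT}.

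We set
$$
w(M)=\max_{c}\ \max\{|SW^+_M(c)|,|SW^-_M(c)|\}.
$$
By (a) this is a finite number, and it is an invariant of the oriented diffeomorphism type. If $M$ has a metric of positive scalar curvature, then $w(M)\leq1$. This applies to every rational surface.

\begin{proposition}\label{p:sw}
We have $w(Y_j)\geq j/2$ and $w(Y_j')\geq j/2$. Moreover, if $j\geq3$, then for a suitable labeling of the chambers there are at least two integers $i$ with $|SW^+_{Y_j}(c_0+2iT)|\geq2$.
\end{proposition}

\begin{proof}
Choose a metric of positive scalar curvature on $Y$, with self-dual harmonic form $\omega$. The class $T$ is nonzero and has square zero, so $T\cdot[\omega]\neq0$. Thus $(c_0+2iT)\cdot[\omega]$ changes sign exactly once as $i$ increases, and after a small change of the metric it is never zero. By (a), with a suitable labeling of the chambers,
$$
\sum_iSW^+_Y(c_0+2iT)\,t^i=\pm\sum_{i\geq i_0}t^i
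$$
for some $i_0$. Put $a_i=SW^+_{Y_j}(c_0+2iT)$. Lemma \ref{l:wall} allows us to apply (c), which gives
$$
\sum_i(a_i-a_{i-1})\,t^i=\pm t^{i_0}(t-1+t^{-1})^j.
$$
The coefficients of $t^{j-1}$ and $t^{1-j}$ in $(t-1+t^{-1})^j$ are equal to $-j$. Hence $|a_i-a_{i-1}|=j$ for $i=i_0\pm(j-1)$. This proves both assertions about $Y_j$.

For the opposite orientation, consider the map
$$
\iota(x_0,x_1;[y_0:y_1])=(x_0,x_1;[\bar y_1:i\bar y_0]).
$$
It is an orientation-reversing equivariant diffeomorphism of $X$, and $f\circ\iota=-1/\bar f$. So it takes $\tilde T$ to another fiber over $\C^\ast$. It identifies $Y_j'$ with a knot surgery of $Y$ along the image of that fiber, with the knot $K_j$. The same computation therefore applies to $Y_j'$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{t:main}}

\vspace{2mm}

Choose even integers $4\leq j_1<j_2<\cdots$ inductively, so that $j_p/2$ is greater than $w(Y_{j_q})$ and $w(Y'_{j_q})$ whenever $q<p$. By Proposition \ref{p:standard}, the $G$-manifolds $X_{j_p}$ define smooth actions on the standard $\s^2\times\s^2$. Proposition \ref{p:top} gives (1).

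Let $q<p$, and suppose a diffeomorphism $X_{j_p}\rightarrow X_{j_q}$ is equivariant up to an automorphism of $G$. It induces a diffeomorphism of the quotient orbifolds. According to its effect on the orientation, $Y_{j_p}$ is then orientation-preservingly diffeomorphic to $Y_{j_q}$ or to $Y'_{j_q}$. This is impossible, since $w(Y_{j_p})\geq j_p/2$. \qed

\vspace{3mm}

\noindent{\bf Proof of Theorem \ref{t:geom}}

\vspace{2mm}

Let $j\geq4$, so that $w(Y_j)\geq2$ and $w(Y_j')\geq2$.

(1) Suppose $S\subset X_j$ is a smooth invariant sphere with $S^2=-2$. The action is homologically trivial and pseudo-free, so $G$ acts effectively on $S$ by rotations, with two fixed points. We may choose the charts at these points so that $S$ is a coordinate axis. The proper transform of $S/G$ is then a smooth sphere $S'\subset Y_j$. As in Lemma \ref{l:wall}, its self-intersection is $-(2+q_1+q_2)/n$ for some $0<q_1,q_2<n$. Being an integer, this is $-1$ or $-2$. Hence the reflection $R$ of $H^2(Y_j)$ in the class $S'$ is induced by an orientation-preserving diffeomorphism.

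The class $T\in H^2(Y_j)$ is nonzero and orthogonal to the exceptional curves. It therefore pulls back to a nonzero class of square zero in $H^2(X_j;\Q)$. In a nondegenerate space of rank two, such a class is orthogonal only to its own multiples. It follows that $S'\cdot T\neq0$.

Let $\mathcal B$ be the set of classes $c$ for which one of $|SW^\pm_{Y_j}(c)|$ is at least $2$. It is preserved by $R$. By (a) and (b), every $c\in\mathcal B$ satisfies $c\cdot T=0$. Applying this to $c$ and $R(c)$ gives $(c\cdot S')(S'\cdot T)=0$, so $c\cdot S'=0$ for all $c\in\mathcal B$. By Proposition \ref{p:sw}, two elements of $\mathcal B$ differ by a nonzero multiple of $T$. Thus $S'\cdot T=0$, a contradiction.

(2) Chen proved that if a finite group acts symplectically on a rational surface, then the resolution of the quotient is again a rational surface (\cite{C2}, Theorem 1.9(1)). An invariant symplectic form on $X_j$ would thus make $Y_j$ or $Y_j'$ rational, according to the orientation it defines. This contradicts the lower bounds on $w$.

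(3) An invariant metric of positive scalar curvature descends to the orbifold $X_j/G$. The minimal resolution of a cyclic singularity is a sequence of weighted blowups. Each of them is an orbifold connected sum, at a singular point, with a weighted projective plane carrying the reversed orientation. A weighted projective plane has positive curvature, being the quotient of the round $\s^5$ by an isometric circle action. The Gromov-Lawson construction for connected sums \cite{GL} is equivariant under the isotropy group of the point, so it applies to these sums. Hence $Y_j$ would have positive scalar curvature, contradicting $w(Y_j)\geq2$.

(4) A circle action commuting with $G$ fixes the four fixed points of $G$. At each of them, the circle and $G$ act through a common maximal torus of $SO(4)$. We may therefore choose charts in which both act diagonally, and then the circle action lifts to a nontrivial smooth action on $Y_j$. By Fintushel's classification \cite{F} and the Poincar\'{e} conjecture, a closed simply connected four-manifold with such an action is a connected sum of copies of $\C\P^2$, $\overline{\C\P^2}$ and $\s^2\times\s^2$. It has positive scalar curvature, and we reach the same contradiction. \qed

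\vspace{3mm}

\noindent{\bf Proof of Theorem \ref{t:blowup}}

\vspace{2mm}

Perform $N-1$ successive blowups of $X$ at torus-fixed points lying over one of the four fixed points. The result is a toric surface $\hat X$ with a homologically trivial holomorphic $G$-action. For even $j$, perform the same blowups in the corresponding ball of $X_j$, and call the result $\hat X_j$. By Propositions \ref{p:standard} and \ref{p:top}, $\hat X_j$ is diffeomorphic to $\C\P^2\#N\overline{\C\P^2}$ and equivariantly homeomorphic to $\hat X$.

The orbifold $\hat X_j/G$ now has singular strata of dimension two, and it is complex analytic near its singular set. Its underlying space has only isolated singularities. The diffeomorphism type of the minimal resolution $\hat Y_j$ of this space is determined by the oriented smooth orbifold (\cite{C2}, Remark 1.6 and \S 2). Over the chosen ball, $\hat Y_j\rightarrow X_j/G$ is a holomorphic resolution of a cyclic singularity, so it factors through the minimal one. Thus $\hat Y_j$ is a blowup of $Y_j$. The blowup formula \cite{FS1} and Proposition \ref{p:sw} give
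$$
j/2\leq w(Y_j)\leq w(\hat Y_j)<\infty.
$$
Since the signature of $\hat X_j$ is nonzero, every diffeomorphism between these manifolds preserves orientation. Hence the $\hat X_j$ fall into infinitely many smooth conjugacy classes. \qed

\end{document}
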